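\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{{\bf 1}_{\{#1\}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{Gaussian fluctuations of the allelic partition\\ for coalescent point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider $n$ individuals related by a coalescent point process, with neutral mutations at rate $\theta$, and let $A_n(k)$ be the number of haplotypes with $k$ carriers. Lambert proved that $A_n(k)/n$ converges to an explicit constant $a_k$.

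We prove the corresponding central limit theorem, with an explicit covariance, for every branch length distribution and every mutation rate. Once the ancestral haplotype is set aside, it holds for all statistics $\sum_k f(k)A_n(k)$ with $\sum_k f(k)^2a_k<\infty$. No condition on $|f|$ can do better. For splitting trees observed at a large time, this extends a theorem of Henry to all mutation rates.

We then find all functions $f$ for which the central limit theorem holds, under a growth condition that every splitting tree satisfies. The criterion is the convergence of an explicit series. When the series diverges, no centering makes the fluctuations of order $\sqrt n$.
\end{abstract}
\medskip
\textit{Running head.} Fluctuations of the allelic partition.

\section{Introduction}

\subsection{The coalescent point process}

Let $H_1,H_2,\ldots$ be independent copies of a random variable $H$ with values in $(0,\infty]$, and let $H_0=\infty$. Attach a branch of length $H_i$ to individual $i$. In the \emph{coalescent point process} \cite{P,L09}, individuals $i<j$ have their most recent common ancestor at depth (time before the present)
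$$
C_{i,j}=\max\{H_{i+1},\ldots,H_j\},
$$
and $C_{i,i}=0$. The sample of size $n$ is $\{0,\ldots,n-1\}$. We write
$$
W(x):=\frac1{\PP(H>x)},\qquad x^*:=\sup\{x:\PP(H>x)>0\}.
$$
The law of $H$ may have atoms or bounded support, and no moment is assumed.

The main examples come from \emph{splitting trees}. In these populations, individuals have i.i.d.\ lifetimes with law $\Lambda/b$ and give birth at rate $b<\infty$. By \cite{L10}, the population alive at time $t$, conditioned to be nonempty, is a coalescent point process stopped at its first branch longer than $t$. Its function $W$ satisfies
$$
\int_0^\infty e^{-\lambda x}W(x)\,dx=\frac1{\psi(\lambda)}\quad(\lambda>\alpha),\qquad \psi(\lambda):=\lambda-\int(1-e^{-\lambda r})\Lambda(dr),
$$
where the Malthusian parameter $\alpha\ge0$ is the largest root of $\psi$. One has $W'\le bW$, and if $\alpha>0$ then $e^{-\alpha x}W(x)$ has a positive finite limit (see \cite{CL1,He}). In particular, every splitting tree satisfies
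\begin{equation}
x^*=\infty\quad\mbox{and}\quad W(x+1)\le C_0W(x)\quad\mbox{for all }x\ge0,\tag{D}
\end{equation}
for some constant $C_0$. So do the stable examples $W(x)=1+cx^\gamma$ of \cite{L09}.

The law of large numbers for the allele frequency spectrum is the main result of Lambert \cite[Theorem 3.2]{L09}. That paper has a central limit theorem for polymorphic sites, when $\EE(H^2)<\infty$, but none for haplotypes. Later works deal with expected spectra \cite{CL1}, large families \cite{CL2}, higher moments \cite{CH} and trees with a measured boundary \cite{DL}. The closest result to ours is due to Henry \cite[Section 3.2]{He}. He proved a central limit theorem for the spectrum of a supercritical splitting tree at a large time, assuming that the mutation rate is larger than $\alpha$. General fluctuation theorems for supercritical branching processes at a large time are given in \cite{IKM,BC}, and central limit theorems for site frequency spectra in \cite{SS,AFL}. We know of no earlier central limit theorem for the allelic partition of a general coalescent point process, nor of a converse.

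\subsection{Mutation scheme}

Let $(\cP_i;i\ge0)$ be independent Poisson processes of rate $\theta>0$ on $(0,\infty)$, independent of the branch lengths. A \emph{mutation} is a pair $(i,x)$ with $x\in\cP_i$ and $x<H_i$. Its \emph{age} is $x$, and it is carried by the individuals $j\ge i$ such that $C_{i,j}\le x$. Two individuals have the same haplotype if they have the same youngest mutation. The \emph{family} of a mutation is the (possibly empty) set of individuals whose youngest mutation it is. Given the tree, the age $L_j$ of the youngest mutation of $j$ is exponential with parameter $\theta$.

Let $A_n(k)$ be the number of haplotypes with $k$ carriers in the sample. For $f:\{1,2,\ldots\}\to\mathbb R$, extended by $f(0)=0$, put
$$
A_n(f):=\sum_{k\ge1}f(k)A_n(k).
$$
The number $A_n$ of haplotypes corresponds to $f=1$, and the number of ordered pairs with a common haplotype to $f(k)=k(k-1)$.

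Let $Y_n:=\max\{H_1,\ldots,H_{n-1}\}$. The sampled individuals with $L_j>Y_n$ have the haplotype of the most recent common ancestor of the sample. They form the \emph{ancestral family}, whose size we denote by $Z_n^*$. We set $A_n^\circ(f):=A_n(f)-f(Z_n^*)$.

\subsection{Statements, outline, examples}

For $x<x^*$ let
$$
W_\theta(x):=1+\int_{(0,x]}e^{-\theta y}\,dW(y),\qquad q(x):=1-\frac1{W_\theta(x)}.
$$
The limits of $A_n(k)/n$ found in \cite{L09} are
$$
a_k:=\int_0^{x^*}\theta e^{-\theta x}\,\frac{q(x)^{k-1}}{W_\theta(x)^2}\,dx .
$$
Write $a(f):=\sum_kf(k)a_k$ and $\ell^2(a):=\{f:a(f^2)<\infty\}$. Convergence in distribution is denoted by $\Rightarrow$, and $\cN$ is a standard normal variable.

Section \ref{sec:clonal} gathers the facts we need about clonal families. In Section \ref{sec:clt}, $H$ and $\theta$ are arbitrary. Theorem \ref{thm:clt} states that
$$
\frac{A_n^\circ(f)-n\,a(f)}{\sqrt n}\Rightarrow\sigma(f)\,\cN\qquad\mbox{for all }f\in\ell^2(a).
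$$
In particular $A_n,A_n(1),A_n(2),\ldots$ are jointly asymptotically normal. Proposition \ref{prop:var} computes $\sigma(f)$. Corollary \ref{cor:time} removes the condition $\theta>\alpha$ from Henry's theorem, and also covers critical trees.

Section \ref{sec:iff} contains the main result, Theorem \ref{thm:main}. Define
\begin{equation}\label{eq:V}
V(f):=\sum_{k\ge1}(a_k-a_{k+1})\,\Delta_k(f),\qquad \Delta_k(f):=\min_{c\in\mathbb R}\sum_{j=1}^k\big(f(j)+f(k+1-j)-c\big)^2 .
\end{equation}
Under (D), and so for every splitting tree, the following are equivalent for an arbitrary $f$:
\begin{enumerate}
\item $(A_n(f)-b_n)/\sqrt n$ is tight for some constants $b_n$;
\item $a(|f|)<\infty$ and $(A_n(f)-na(f))/\sqrt n$ has a centered normal limit;
\item $V(f)<\infty$.
\end{enumerate}
The implication from 1 to 3 holds for every $H$. It shows that $\ell^2(a)$ is optimal in Theorem \ref{thm:clt} (Corollary \ref{cor:solid}).

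For splitting trees, the criterion changes form at $\alpha=2\theta$ (Corollary \ref{cor:split}). Here are two examples. For the critical birth--death process $W(x)=1+x$, the central limit theorem holds exactly when $\sum_kf(k)^2k^{-1}(1+\theta)^{-k}<\infty$. For any splitting tree, the number of pairs with a common haplotype has Gaussian fluctuations of order $\sqrt n$ exactly when $\theta>3\alpha/4$.

\begin{rem}
The equivalence is false without a hypothesis such as {\rm (D)}. If $H=1$ a.s., then $V(f)=0$ for all $f$, while $Z_n^*$ is binomial with parameters $n$ and $e^{-\theta}$. For $f(k)=k^2$, the fluctuations of $A_n(f)$ are then of order $n^{3/2}$. When {\rm (D)} fails, we obtain the necessary condition $V(f)<\infty$ and the optimal sufficient condition on $|f|$, but not a characterisation of individual functions.
\end{rem}

\section{Clonal families}\label{sec:clonal}

\subsection{Subtrees}

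Write $\xi_i:=(H_i,\cP_i)$ and let $x<x^*$. The \emph{lineages at depth $x$} are the points $(i,x)$ with $H_i>x$. Given $i$, let $T$ be the first index after $i$ with $H_T>x$. The \emph{subtree} $\cT_{i,x}$ consists of $\cP_i\cap(0,x)$ and $\xi_{i+1},\ldots,\xi_{T-1}$, and its leaves are $i,\ldots,T-1$. Its \emph{exterior} consists of $\xi_0,\ldots,\xi_{i-1}$, $H_i$, $\cP_i\cap[x,\infty)$ and the sequence $(\xi_{T+j};j\ge0)$.

A leaf is \emph{clonal} if it carries no mutation of the subtree, and $Z_{i,x}$ is the number of clonal leaves. If $(i,x)$ is a mutation, these leaves form its family in the infinite population. For $i=0$ we write $\cT_x$ and $Z(x)$, and $N(x)$ is the number of leaves of $\cT_x$. Geometric variables take values in $\{1,2,\ldots\}$.

We use three elementary facts. The first two follow from the independence of the $\xi_i$.
\begin{description}
\item[Branching.] The subtrees of the lineages at depth $x$ are i.i.d.\ copies of $\cT_x$. They are independent of the plane tree with mutations that lies at depths larger than $x$. The variable $N(x)$ is geometric with mean $W(x)$. For $y\le x$, the number of lineages at depth $y$ in $\cT_x$ is geometric with mean $W(x)/W(y)$.
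\item[Screening.] The subtree $\cT_{i,x}$ is a copy of $\cT_x$, independent of its exterior. If $(i,x)$ is a mutation, no leaf of $\cT_{i,x}$ is in the family of another mutation of the exterior. The sizes of those families are then functions of the exterior.
\item[Mecke formula.] For $F$ nonnegative or integrable, $\EE\sum_{x\in\cP_i}F(x,\cP_i)=\theta\int\EE F(x,\cP_i\cup\{x\})\,dx$ \cite[Theorem 4.1]{LP}.
\end{description}
Champagnat and Henry \cite{CH} computed moments by a similar use of local independence.

We allow test functions $g(x,k)$ of both the age and the size of a family, always with $g(x,0)=0$. Let
$$
Q_x(g):=\sum_{u}g(x_u,Z_u),
$$
where $u$ runs over the mutations of $\cT_x$, $x_u$ is the age of $u$, and $Z_u$ is the size of its family.

\subsection{The law of a clonal family}

Let $G_x$ be geometric with mean $W_\theta(x)$, and let $p(x):=e^{-\theta x}W(x)/W_\theta(x)$. Part (i) below and the renewal argument behind it come from \cite{L09,CL1}. We repeat the argument in order to obtain (ii).

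\begin{lem}\label{lem:clonal}
Let $x<x^*$.

{\rm (i)} For $k\ge1$, $\PP(Z(x)=k)=p(x)\,\PP(G_x=k)$. In particular $p(x)\le1$.

{\rm (ii)} Let $(Z,N,Q)$ and $(Z',N',Q')$ be independent copies of $(Z(x),N(x),Q_x(g))$ conditioned on $Z(x)\ge1$. Given $(Z+Z',N+N',Q+Q')$, the variable $Z$ is uniform on $\{1,\ldots,Z+Z'-1\}$.
\end{lem}

\paragraph{Proof.}
The event that $j$ is a clonal leaf of $\cT_x$ depends only on $\xi_0,\ldots,\xi_j$. On this event, $j'>j$ is a clonal leaf if and only if $C_{j,j'}\le x$ and $j'$ carries no mutation of branches $j+1,\ldots,j'$. This condition involves only $\xi_{j+1},\ldots,\xi_{j'}$, so the tree starts afresh after each clonal leaf. Hence $Z(x)$ is geometric given $Z(x)\ge1$. Since $\sum_{d\ge0}\PP(C_{0,d}\le y)=W(y)$, its conditional mean is
\begin{equation}\label{eq:renewal}
\sum_{d\ge0}\EE\big(e^{-\theta C_{0,d}};\,C_{0,d}\le x\big)=W_\theta(x).
\end{equation}
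As $\EE Z(x)=e^{-\theta x}W(x)$, this proves (i).

On $\{Z(x)=k\}$ with $k\ge1$, cut the list of branches just after each clonal leaf. This gives a head, $k-1$ links and a tail. By the renewal property these pieces are independent, the links are identically distributed, and none of the three laws depends on $k$.

The carriers of a mutation form an interval that starts at its branch and contains no clonal leaf. They therefore lie in the same piece as the mutation. So $N(x)$ and $Q_x(g)$ are sums over the pieces of quantities that each depend on one piece only.

Now take two copies, and condition on both heads, both tails and the concatenated list of all $Z+Z'-2$ links. This determines the three sums in (ii). Given $Z+Z'$, these data are independent of $Z$. Finally $Z$ is uniform given $Z+Z'$, because $Z$ and $Z'$ are i.i.d.\ geometric.\hfill$\Box$

\subsection{A Hardy inequality}

Define a measure $\nu$ on $(0,x^*)\times\{1,2,\ldots\}$ by
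$$
\nu(g):=\theta\int_0^{x^*}\frac{\EE\,g(x,Z(x))}{W(x)}\,dx=\theta\int_0^{x^*}\frac{e^{-\theta x}}{W_\theta(x)}\,\EE\,g(x,G_x)\,dx .
$$
Its mass is at most $1$ and its second marginal is $(a_k)$. Let $\|g\|$ be the norm of $L^2(\nu)$. Call $g$ \emph{simple} if it is bounded and vanishes for $x>m$, for some $m<x^*$. Simple functions are dense in $L^2(\nu)$. For such $g$ and $m$, branching and the Mecke formula give $\EE Q_m(g)=W(m)\nu(g)$.

\begin{lem}\label{lem:hardy}
Let $g\in L^2(\nu)$ and $\bar\phi(x):=\EE|g(x,Z(x))|$. For all $M\ge1$,
$$
\EE\Big(\theta\int_0^H\bar\phi(x)\,dx\Big)^2\le24\|g\|^2,\qquad\theta\int\bar\phi(x)\indic{W(x)\le M}\,dx\le3\sqrt M\,\|g\| .
$$
\end{lem}

\paragraph{Proof.}
For $r\ge0$ let $J_r:=\{x:2^r\le W(x)<2^{r+1}\}$, and let $n_r$ be the norm of $g\indic{x\in J_r}$. If $J_r$ is nonempty, it contains its infimum $y_r$, by right-continuity. For $x\in J_r$ we have $W_\theta(x)\ge W_\theta(y_r)\ge e^{-\theta y_r}W(y_r)$. Hence $p(x)\le2e^{-\theta(x-y_r)}$ and $\theta\int_{J_r}p\le2$.

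Since $\bar\phi(x)^2\le p(x)\,\EE g(x,Z(x))^2$, the Cauchy--Schwarz inequality gives
$$
\theta\int_{J_r}\bar\phi\le2\cdot2^{r/2}\,n_r .
$$
Summing over $2^r\le M$ and applying Cauchy--Schwarz again yields the second bound. Since $\PP(H>y_r)\le2^{-r}$, the left side of the first bound is at most
$$
4\sum_{r,s}2^{-\max(r,s)}2^{(r+s)/2}n_rn_s=4\sum_{r,s}2^{-|r-s|/2}n_rn_s\le24\sum_rn_r^2,
$$
because $\sum_{d\in\mathbb Z}2^{-|d|/2}<6$.\hfill$\Box$

\section{Arbitrary branch lengths}\label{sec:clt}

\subsection{Central limit theorem}

\subsubsection{Statement}

Let $A_n^\circ(g)$ be the sum of $g(\mbox{age},\mbox{size in the sample})$ over the families of age less than $Y_n$. This agrees with the earlier notation when $g(x,k)=f(k)$.

\begin{thm}\label{thm:clt}
Let $H$ and $\theta$ be arbitrary. There is a nonnegative quadratic form $\sigma^2$ on $L^2(\nu)$, with $\sigma(g)\le6\|g\|$, such that for every $g\in L^2(\nu)$,
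$$
\frac{A_n^\circ(g)-n\nu(g)}{\sqrt n}\Rightarrow\sigma(g)\,\cN .
$$
This applies in particular to every $f\in\ell^2(a)$. If $f(k)=o(\sqrt k)$, then also $(A_n(f)-na(f))/\sqrt n\Rightarrow\sigma(f)\cN$.
\end{thm}

Joint convergence for finitely many test functions follows by linearity. We combine a truncation with a variance bound, as is done for fringe trees in \cite{HJ}.

\subsubsection{The key lemma}

For $i\ge1$ let
$$
X_i:=\sum_{x\in\cP_i,\,x<H_i}g(x,Z_{i,x}),\qquad S_j:=\sum_{i=1}^j\big(X_i-\nu(g)\big).
$$
The range of dependence of the $X_i$ is unbounded. However, they split into an i.i.d.\ part and a martingale part. The martingale reveals one family at a time, in the spirit of Bertoin's allelic trees \cite{Ber}.

\begin{lem}\label{lem:key}
For $g\in L^2(\nu)$ and $n\ge1$,
$$
\EE S_n^2\le36\,n\|g\|^2,\qquad\EE\max_{j\le n}S_j^2\le144\,n\|g\|^2 .
$$
\end{lem}

\paragraph{Proof.}
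Put $\phi(x):=\EE g(x,Z(x))$ and $\Phi(h):=\theta\int_0^h\phi$. Write $X_i=U_i+D_i$, where
$$
U_i:=\sum_{x\in\cP_i,\,x<H_i}\phi(x),\qquad D_i:=\sum_{x\in\cP_i,\,x<H_i}\big(g(x,Z_{i,x})-\phi(x)\big).
$$
Both series converge absolutely in $L^1$, since $\nu(|g|)<\infty$. The $U_i$ are i.i.d.\ with mean $\nu(g)$. Conditioning on $H_1$ and using Lemma \ref{lem:hardy}, we get
\begin{equation}\label{eq:varU}
\Var\,U_1=\theta\int\frac{\phi^2}W+\EE\,\Phi(H)^2-\nu(g)^2\le25\|g\|^2 .
\end{equation}

Let $F$ be a bounded function of $D_1,\ldots,D_{i-1}$, and apply the Mecke formula to $\EE(FD_i)$. Once a mutation has been added at $(i,x)$, screening shows that $F\indic{H_i>x}$ is a function of the exterior of $\cT_{i,x}$. It is therefore independent of the centered variable $g(x,Z_{i,x})-\phi(x)$. Thus $\EE(FD_i)=0$, and the $D_i$ are martingale differences.

For simple $g$, expand $D_i^2$ as a sum over pairs of mutations. The same argument, applied at the younger mutation of each pair, shows that the off-diagonal terms have total expectation zero. Hence
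$$
\EE D_i^2=\nu(g^2)-\theta\int\phi^2/W\le\|g\|^2 .
$$
The bound $\EE D_i^2\le\|g\|^2$ extends to $L^2(\nu)$ by Fatou's lemma, since $g\mapsto D_i$ is continuous from $L^1(\nu)$ to $L^1(\PP)$. We conclude by the triangle inequality and by Doob's inequality, applied to each of the two martingales in its own filtration.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:clt}}

Suppose first that $g$ is simple and vanishes for $x>m$. The branches longer than $m$ cut the population into i.i.d.\ copies of $\cT_m$. Let $(Q^{(j)},N^{(j)})$ be the corresponding copies of $(Q_m(g),N(m))$. The variables $Q^{(j)}-\nu(g)N^{(j)}$ are centered, and they are square-integrable because $|Q^{(j)}|\le N^{(j)}\sup|g|$.

Let $J_n$ be the number of copies contained in the sample, so that $J_n/n\to1/W(m)$ a.s. The first copy and the copy containing $n$ have tight sizes, and $\PP(Y_n>m)\to1$. So both $A_n^\circ(g)-n\nu(g)$ and $S_n$ differ from $\sum_{j\le J_n}(Q^{(j)}-\nu(g)N^{(j)})$ by tight terms. By Anscombe's theorem, both converge after division by $\sqrt n$ to $\sigma(g)\cN$, where
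\begin{equation}\label{eq:block}
\sigma^2(g)=\frac{\EE\big(Q_m(g)-\nu(g)N(m)\big)^2}{W(m)} .
\end{equation}
Lemma \ref{lem:key} and Fatou's lemma give $\sigma(g)\le6\|g\|$. So $\sigma^2$ extends by continuity to $L^2(\nu)$.

Next we show that for all $g\in L^2(\nu)$, $n\ge2$, $M\ge1$ and $\eps>0$,
\begin{equation}\label{eq:unif}
\PP\big(|A_n^\circ(g)-n\nu(g)|>\eps\sqrt n\big)\le\frac1M+\frac{32\sqrt M\,\|g\|}\eps .
\end{equation}
Let $\Omega_n$ be the event that $W(x)\le Mn$ for all $x<Y_n$. A union bound gives
\begin{equation}\label{eq:height}
\PP(\Omega_n^c)\le1/M .
\end{equation}
Let $\tau\in\{1,\ldots,n-1\}$ be any index with $H_\tau=Y_n$. No mutation younger than $Y_n$ has carriers both in $\{0,\ldots,\tau-1\}$ and in $\{\tau,\tau+1,\ldots\}$. So the contribution of $\{0,\ldots,\tau-1\}$ to $A_n^\circ(g)-n\nu(g)$, centered by $\tau\nu(g)$, equals
\begin{equation}\label{eq:left}
\sum_{x\in\cP_0,\,x<Y_n}g(x,Z_{0,x})+S_{\tau-1}-\nu(g).
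\end{equation}
Let $\Gamma$ be the largest absolute value of \eqref{eq:left} over the possible choices of $\tau$. By the Mecke formula and Lemmas \ref{lem:hardy} and \ref{lem:key},
$$
\EE(\Gamma;\Omega_n)\le\big(3\sqrt{Mn}+12\sqrt n+1\big)\|g\|\le16\sqrt{Mn}\,\|g\| .
$$

To treat $\{\tau,\ldots,n-1\}$, we reflect the sample. Describe a point of its tree by its depth and the interval of its descendants. Given the branch lengths, the mutations form a Poisson process of rate $\theta$ on these points. Hence the map $j\mapsto n-1-j$, which reverses $(H_1,\ldots,H_{n-1})$, preserves the law of the sampled tree with its mutations. It also preserves $\Omega_n$. The contribution of $\{\tau,\ldots,n-1\}$ is at most the value of $\Gamma$ for the reflected sample. Now \eqref{eq:unif} follows from Markov's inequality.

Take simple functions $g_j\to g$ in $L^2(\nu)$ and apply \eqref{eq:unif} to $g-g_j$. The convergence for $g$ follows by the usual approximation theorem \cite[Theorem 3.2]{Bil}. Finally, suppose that $f(k)=o(\sqrt k)$. Then $f\in\ell^2(a)$ because $\sum_kka_k\le1$, and $f(Z_n^*)=o(\sqrt n)$ because $Z_n^*\le n$.\hfill$\Box$

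\subsection{Explicit formula for the variance}

For bounded $f$, put
$$
\lambda(x):=\frac{e^{-\theta x}\,\EE f(G_x)}{W_\theta(x)},\qquad\rho(y):=\lambda(y)-\theta\int_y^{x^*}\lambda,\qquad\Phi(h):=\theta\int_0^hW\lambda .
$$
For $y<x$, let $M_{x,y}$ be the sum of two independent variables, each of which is $0$ with probability $W_\theta(y)/W_\theta(x)$ and is otherwise distributed as $G_x$.

\begin{prop}\label{prop:var}
For bounded $f$,
\begin{multline*}
\sigma^2(f)=a(f^2)-a(f)^2-2a(f)\sum_kkf(k)a_k+2\,\EE\,\Phi(H)^2\\
+2\theta^2\iint_{0<y<x<x^*}e^{-\theta(x-y)}\rho(y)\,\EE f(M_{x,y})\,dy\,dx .
\end{multline*}
\end{prop}

Polarisation gives the limiting covariances of the $A_n(k)$, and continuity determines $\sigma$ on all of $\ell^2(a)$. For the number of haplotypes, take $\EE f(G_x)=1$ and $\EE f(M_{x,y})=1-W_\theta(y)^2/W_\theta(x)^2$.

\paragraph{Proof.}
We evaluate \eqref{eq:block} for $g=f\indic{x\le m}$. In this proof $\lambda$ and $\phi=W\lambda$ are set to zero beyond $m$, and $\rho$ and $\Phi$ are modified accordingly. Write $Q_m(g)-\nu(g)N(m)={\sf D}+{\sf U}_m$, where
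$$
{\sf D}:=\sum_{u\in\cT_m}\big(f(Z_u)-\phi(x_u)\big),\qquad{\sf U}_x:=\sum_{u\in\cT_x}\phi(x_u)-\nu(g)N(x).
$$
As in Lemma \ref{lem:key}, $\EE{\sf D}^2=W(m)(\nu(g^2)-\theta\int\phi^2/W)$. Branch $N(m)$ can play the role of branch $0$, so ${\sf U}_m$ has the law of $\sum_{i=1}^{N(m)}(U_i-\nu(g))$. By Wald's second identity, $\EE{\sf U}_m^2=W(m)\Var\,U_1$, which is given by \eqref{eq:varU}. For any lineage at depth $x$, the variable ${\sf U}_m$ is the sum of the value of ${\sf U}_x$ on its subtree and a function of the exterior. The Mecke formula therefore gives
$$
\EE({\sf DU}_m)=W(m)\,\theta\int_0^m\Cov\big(f(Z(x)),{\sf U}_x\big)\frac{dx}{W(x)} .
$$
Since $\EE{\sf U}_x=-\theta W(x)\int_x^m\lambda$, the product of the means contributes $\theta^2\int\phi(x)\int_x^m\lambda(z)\,dz\,dx=\frac12\EE\Phi(H)^2$ to $\EE({\sf DU}_m)/W(m)$. Altogether,
\begin{equation}\label{eq:var1}
\sigma^2(g)=\nu(g^2)-\nu(g)^2+2\EE\Phi(H)^2+2\theta\int_0^m\EE\big(f(Z(x)){\sf U}_x\big)\frac{dx}{W(x)} .
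\end{equation}

Now ${\sf U}_x+\nu(g)Z(x)$ is a sum over the mutations of $\cT_x$ that do not descend from another mutation of $\cT_x$. Such a mutation, of age $y$, contributes $\phi(y)$ plus the value of ${\sf U}_y$ on its subtree. This contribution has mean $W(y)\rho(y)$ and is screened from $Z(x)$.

Let $R$ be the number of lineages at depth $y$ with no mutation between depths $y$ and $x$, and let $\pi_x(s):=\EE s^{Z(x)}$. By branching, $\pi_x=\EE(\pi_y^R)$, so $\EE(R\pi_y^{R-1})=\pi_x'/\pi_y'$. By Lemma \ref{lem:clonal}(i),
$$
\frac{\pi_x'(s)}{\pi_y'(s)}=\frac{e^{-\theta x}W(x)}{e^{-\theta y}W(y)}\left(\frac{W_\theta(y)(1-q(y)s)}{W_\theta(x)(1-q(x)s)}\right)^2=\frac{e^{-\theta x}W(x)}{e^{-\theta y}W(y)}\,\EE s^{M_{x,y}} .
$$
The Mecke formula then gives
$$
\EE\big(s^{Z(x)}({\sf U}_x+\nu(g)Z(x))\big)=\theta W(x)\int_0^xe^{-\theta(x-y)}\rho(y)\,\EE s^{M_{x,y}}\,dy .
$$
Comparing coefficients, we may replace $s^k$ by $f(k)$ on both sides. Insert the result in \eqref{eq:var1} and let $m\uparrow x^*$. The limit is justified by Lemma \ref{lem:hardy} and the uniform bound $|\rho(y)|\le2e^{-\theta y}\sup|f|$.\hfill$\Box$

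\subsection{Splitting trees at a large time}

In a splitting tree conditioned to be alive at time $t$, the population size is $N(t)$. The sum of $f$ over the sizes of the families, omitting the type of the founder, is $Q_t(f)$.

\begin{cor}\label{cor:time}
Assume that $H$ is finite and unbounded, as it is for all critical and supercritical splitting trees. For all $\theta>0$ and $f\in\ell^2(a)$, as $t\to\infty$,
$$
\left(\frac{Q_t(f)-a(f)N(t)}{\sqrt{N(t)}},\ \frac{N(t)}{W(t)}\right)\Rightarrow\big(\sigma(f)\cN,\ {\bf e}\big),
$$
where $\bf e$ is a standard exponential variable independent of $\cN$.
\end{cor}

Normalising by $\sqrt{W(t)}$ instead gives the Laplace limit $\sigma(f)\sqrt{\bf e}\,\cN$. This is the form of the result obtained in \cite{He} for $\theta>\alpha>0$.

\paragraph{Proof.}
The tree $\cT_t$ is made of i.i.d.\ copies of $\cT_m$. Their number is independent of them and geometric with mean $W(t)/W(m)\to\infty$. For simple $g$, the result follows by conditioning on this number.

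For general $g$, the variable $Q_t(g)-\nu(g)N(t)$ is given by \eqref{eq:left} with $t$ and $N(t)$ in place of $Y_n$ and $\tau$. On the event $\{N(t)\le MW(t)\}$, of probability at least $1-1/M$, its absolute value has expectation at most $16\sqrt{MW(t)}\,\|g\|$. We conclude by approximation as before.\hfill$\Box$

\section{A necessary and sufficient condition}\label{sec:iff}

\subsection{Main result}

\subsubsection{Statement}

Recall that $V$ was defined in \eqref{eq:V}.

\begin{thm}\label{thm:main}
Let $f:\{1,2,\ldots\}\to\mathbb R$ be arbitrary.

{\rm (i)} For any $H$, if $(A_n(f)-b_n)/\sqrt n$ or $(A_n^\circ(f)-b_n)/\sqrt n$ is tight for some constants $b_n$, then $V(f)<\infty$.

{\rm (ii)} If $H$ is not a.s.\ constant and one of these two sequences tends to $0$ in probability, then $f(k)=kf(1)$ for all $k$.

{\rm (iii)} If {\rm (D)} holds and $V(f)<\infty$, then $a(|f|)<\infty$ and, for some $\sigma\ge0$,
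$$
\frac{A_n(f)-na(f)}{\sqrt n}\Rightarrow\sigma\,\cN .
$$
When $f\in\ell^2(a)$, one has $\sigma=\sigma(f)$.
\end{thm}

By (ii), the limits in Theorems \ref{thm:clt} and \ref{thm:main} are nondegenerate unless $H$ is constant or $f$ is linear.

We first rewrite $V$. Let $G_x'$ be an independent copy of $G_x$, and put
$$
v(x):=\EE\,\Var\big(f(G_x)+f(G_x')\mid G_x+G_x'\big)=\frac1{W_\theta(x)^2}\sum_{k\ge1}q(x)^{k-1}\Delta_k(f).
$$
Since $1-q=1/W_\theta$, we get
\begin{equation}\label{eq:Vint}
V(f)=\theta\int_0^{x^*}\frac{e^{-\theta x}}{W_\theta(x)}\,v(x)\,dx=\theta\int_0^{x^*}\frac{p(x)}{W(x)}\,v(x)\,dx .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:main}, parts (i) and (ii)}

Choose $K$ such that $\limsup_n\PP(|A_n(f)-b_n|>K\sqrt n)\le1/8$. The argument for $A_n^\circ(f)$ is identical.

Fix $m<x^*$ and $r\ge1$. Call a sequence of $r$ independent copies of $\cT_m$ a \emph{forest}. Let $Q$ be the sum of $Q_m(f)$ over its trees. Let $I$ record the total number of leaves of the forest and the number of clonal leaves of each tree. Given $I$, the variable $Q$ is bounded.

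\paragraph{Step 1.} We show that
\begin{equation}\label{eq:condvar}
\EE\,\Var(Q\mid I)\le9K^2\,rW(m).
\end{equation}
By branching, the part of the population younger than $m$ is a sequence of i.i.d.\ forests. Let $J:=\lfloor n/(2rW(m))\rfloor$. Replace each of the first $J$ forests by a copy that is conditionally independent given its own variable $I$, and leave everything else unchanged. The new population has the same law as the old one.

With probability tending to $1$, these $J$ forests have fewer than $n$ leaves in total. In that case the replacement does not change $Y_n$, the sampled size of any family older than $m$, or the sampled part of the later forests. So $A_n(f)$ changes by $\zeta_1+\cdots+\zeta_J$, where the $\zeta_j$ are i.i.d.\ and symmetric, with $\EE\zeta_1^2=2\EE\Var(Q\mid I)\le\infty$. Hence
$$
\limsup_n\PP\big(|\zeta_1+\cdots+\zeta_J|>2K\sqrt n\big)\le1/4 .
$$
Changing the signs of the terms with $|\zeta_j|>c$ preserves their joint law. The same bound therefore holds for the truncated terms $\zeta_j\indic{|\zeta_j|\le c}$, with $1/2$ in place of $1/4$. Since $\PP(|\cN|>2/3)>1/2$, the central limit theorem forces
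$$
\EE(\zeta_1^2;|\zeta_1|\le c)\le9K^2\cdot2rW(m).
$$
Letting $c\to\infty$ gives \eqref{eq:condvar}.

Under the hypothesis of (ii), $K$ can be taken arbitrarily small, so $Q$ is a.s.\ a function of $I$. Take $r=1$ and choose $m$ with $\PP(H<m)>0$ and $\PP(H>m)>0$. On $\{N(m)=k,Z(m)=0\}$, the leaves form a single family with positive probability, and $k$ singletons with positive probability. Hence $f(k)=kf(1)$, which is (ii).

\paragraph{Step 2.} We bound the left side of \eqref{eq:condvar} from below. Fix $\delta>0$ and $c\ge2$. The \emph{levels} are the positive multiples $y$ of $\delta$ with $y+\delta\le m$. A lineage of the forest at level $y$ is \emph{selected} if
\begin{enumerate}
\item it is the only lineage at depth $y$ that descends from its ancestor at depth $y+\delta$;
\item there is a mutation between it and this ancestor;
\item its subtree has at least one clonal leaf.
\end{enumerate}
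The clonal leaves of its subtree then form a whole family, with age in $(y,y+\delta)$. By branching, the expected number of selected lineages at level $y$ is $rW(m)\mu_y$, where
$$
\mu_y:=(1-e^{-\theta\delta})\,p(y)\,\frac{W(y)}{W(y+\delta)^2} .
$$

At each level, group the selected lineages in pairs from left to right, leaving at most one unpaired. If the two subtrees of a pair have $Z$ and $Z'$ clonal leaves, give the pair the score
$$
s:=\Big(f(Z)+f(Z')-\frac2{Z+Z'-1}\sum_{j=1}^{Z+Z'-1}f(j)\Big)\indic{Z+Z'\le c}.
$$
Scores are bounded, and the total number of pairs is at most the number of leaves. Let $S$ be the sum of all scores.

Consider the $l$-th pair at level $y$, on the event that it exists. Given the plane forest with its two subtrees removed, these subtrees are independent copies of $\cT_y$ conditioned on $Z(y)\ge1$. Hence the conditional mean of $s^2$ is
$$
v_c(y):=W_\theta(y)^{-2}\sum_{k\le c-1}q(y)^{k-1}\Delta_k(f).
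$$
Let $\cal H$ be generated by the forest with the two subtrees removed, together with the three sums of Lemma \ref{lem:clonal}(ii) for these subtrees. By that lemma, $\EE(s\mid{\cal H})=0$. By screening, the following are $\cal H$-measurable: the variable $I$, the variable $Q-f(Z)-f(Z')$, and the scores of all other pairs at levels $\ge y$.

It follows that the scores are orthogonal, and that $\EE\big(s\,(Q-\EE(Q\mid I))\big)=\EE s^2$. Summing over the pairs gives $\EE S^2=\EE\big(S\,(Q-\EE(Q\mid I))\big)$. By Cauchy--Schwarz and \eqref{eq:condvar},
$$
\sum_y\frac{rW(m)\mu_y-1}2\,v_c(y)\le\EE S^2\le\EE\Var(Q\mid I)\le9K^2rW(m).
$$
Letting $r\to\infty$ gives $\sum_y\mu_yv_c(y)\le18K^2$. Now let $\delta\to0$. The functions $W$ and $W_\theta$ are continuous almost everywhere, so Fatou's lemma yields $\theta\int_0^m(p/W)\,v_c\le18K^2$. Finally let $c\to\infty$ and $m\uparrow x^*$. By \eqref{eq:Vint}, $V(f)\le18K^2$.\hfill$\Box$

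\subsubsection{Three lemmas}

We use repeatedly the following form of Hardy's inequality. If a positive weight satisfies $w(x+y)\le Ce^{-\delta y}w(x)$ for all $x,y\ge0$, with $\delta>0$, then for absolutely continuous $B$,
\begin{equation}\label{eq:young}
\int_0^\infty w\,(B-B(0))^2\le\frac{4C}{\delta^2}\int_0^\infty w\,B'^2 .
\end{equation}
Indeed, $\sqrt w\,|B-B(0)|$ is at most $\sqrt C$ times the convolution of $\sqrt w\,|B'|$ with $e^{-\delta x/2}$, and Young's inequality applies. The same argument works for sequences, with another constant.

The spectral computation in the next lemma is classical; see \cite{DKS}.

\begin{lem}\label{lem:geom}
If $q(x)>0$ and $v(x)<\infty$, then $\EE f(G_x)^2<\infty$ and
$$
\min_{\gamma,\beta}\EE\big(f(G_x)-\gamma-\beta G_x\big)^2\le\tfrac32\,v(x).
$$
\end{lem}

\paragraph{Proof.}
Drop the index $x$. By assumption, $f(G)+f(G')-h(G+G')$ is square-integrable for some function $h$. Restricting to $G'=1$ and to $G'=2$ shows that $f(k)-h(k+1)$ and $f(k)-h(k+2)$ belong to $\ell^2(q^k)$. This space is invariant under shifts, so it contains $f(k+1)-f(k)$. By the discrete form of \eqref{eq:young}, it contains $f$.

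On $L^2(G)$, consider the bounded self-adjoint operator
$$
Pf(G):=\EE\big(\EE(f(G)\mid G+G')\mid G\big).
$$
Since $G$ is uniform given $G+G'$, the operator $P$ maps $k^d$ to a polynomial with leading term $k^d/(d+1)$. So the orthonormal polynomial of degree $d$ is an eigenvector with eigenvalue $1/(d+1)$. These polynomials form a basis, because $G$ has an exponential moment. Let $f_d$ be the coefficients of $f$ in this basis, and assume without loss of generality that $f_0=0$. Then
$$
v=2\langle f,f\rangle-4\langle f,Pf\rangle=\sum_{d\ge1}\Big(2-\frac4{d+1}\Big)f_d^2\ge\frac23\sum_{d\ge2}f_d^2,
$$
which is the claim.\hfill$\Box$

\begin{lem}\label{lem:dec}
Assume {\rm (D)}, $\PP(H<\infty)>0$ and $V(f)<\infty$. Then $f(k)=g(x,k)+B(x)k$, where $g\in L^2(\nu)$ and $B$ is a continuous piecewise affine function such that
\begin{equation}\label{eq:sob}
\int_0^\infty e^{-\theta x}W_\theta(x)B'(x)^2\,dx<\infty .
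\end{equation}
\end{lem}

\paragraph{Proof.}
Since $e^{-\theta x}W(x)\le W_\theta(x)$, condition (D) gives
$$
W_\theta(x+1)\le W_\theta(x)+(C_0-1)e^{-\theta x}W(x)\le C_0W_\theta(x).
$$
Let $|\cdot|_x$ be the norm of $L^2(G_x)$. Comparing geometric weights, we get
\begin{equation}\label{eq:comp}
|\cdot|_x^2\le C_0\,|\cdot|_y^2\qquad\mbox{for }x\le y\le x+1 .
\end{equation}
For integers $m$, put $w_m:=W_\theta(m)$ and $c_m:=e^{-\theta m}/w_m$. Fix $m_0$ with $w_{m_0}>1$. Below, $m\ge m_0$, and $C$ denotes constants independent of $m$.

By \eqref{eq:Vint}, Lemma \ref{lem:geom} and \eqref{eq:comp}, there are affine functions $\gamma_m+\beta_mk$ such that
$$
\eps_m:=|f-\gamma_m-\beta_mk|_m\quad\mbox{satisfies}\quad\sum_mc_m\eps_m^2<\infty .
$$
We have $|\gamma+\beta k|_m^2=(\gamma+\beta w_m)^2+\beta^2w_m(w_m-1)$ and $w_m\ge w_{m_0}>1$. Together with \eqref{eq:comp}, this gives
$$
|\gamma_{m+1}-\gamma_m|+w_m|\beta_{m+1}-\beta_m|\le C(\eps_m+\eps_{m+1}).
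$$
Since $c_m\le Cc_{m+1}$, it follows that
$$
\sum_mc_m(\gamma_{m+1}-\gamma_m)^2<\infty,\qquad\sum_mc_mw_m^2(\beta_{m+1}-\beta_m)^2<\infty .
$$
As $c_{m+j}\le e^{-\theta j}c_m$, the discrete form of \eqref{eq:young} yields $\sum_mc_m\gamma_m^2<\infty$.

Let $B$ interpolate the values $B(m)=\beta_m$ linearly, and be constant on $[0,m_0]$. The second sum above gives \eqref{eq:sob}. For $x\in[m,m+1]$,
$$
|f-B(x)k|_x\le C\big(\eps_{m+1}+|\gamma_{m+1}|+w_m|\beta_{m+1}-\beta_m|\big),
$$
and the left side is bounded on $[0,m_0]$ by \eqref{eq:comp}. Integrating its square against $e^{-\theta x}/W_\theta(x)$ shows that $g\in L^2(\nu)$.\hfill$\Box$

\bigskip
Let $L_n^*$ be the first atom of $\cP_0$ after $Y_n$, which is the age of the ancestral family. If $Y_n=\infty$, then $Z_n^*=0$ and we set $g(L_n^*,Z_n^*)=0$.

\begin{lem}\label{lem:root}
Under {\rm (D)}, for every $g\in L^2(\nu)$, $g(L_n^*,Z_n^*)/\sqrt n\to0$ in probability.
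\end{lem}

\paragraph{Proof.}
If $\PP(H=\infty)>0$, then $Y_n=\infty$ eventually. So assume that $W(x)\to\infty$. By \eqref{eq:height} and (D), and because $L_n^*-Y_n$ is exponential, the sequence $W(L_n^*)/n$ is tight.

For $\eps>0$, call a mutation \emph{old} if it lies on a branch $i\ge1$ and its age $y$ satisfies $W(y)\ge\eps n$. Let $E_n$ be the event that one of the branches $1,\ldots,n-1$ has an old mutation. Put $y_n:=\inf\{y:W(y)\ge\eps n\}$. For large $n$ we have $y_n\ge1$ and $W(y_n+1)\le C_0^2\eps n$. Considering only mutations with age in $(y_n,y_n+1)$, we find
$$
\limsup_n\PP(E_n^c)\le\exp\big(-(1-e^{-\theta})/(C_0^2\eps)\big).
$$
This is small when $\eps$ is small. It is therefore enough to prove that, for fixed $\eps$ and $M$,
$$
\kappa_n:=\EE\big(g(L_n^*,Z_n^*)^2;\,E_n,\,W(L_n^*)\le Mn\big)=o(n).
$$

Apply the Mecke formula to $\cP_0$. The event $\{H_n>x\}$ has probability $1/W(x)$ and is independent of $\xi_0,\ldots,\xi_{n-1}$. Intersecting it with $\{Y_n\le x\}$ gives $\{N(x)=n\}$. Hence
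$$
\kappa_n\le\theta\int\indic{W(x)\le Mn}\,W(x)\,\EE\big(g(x,Z(x))^2;\,N(x)=n,\,E_n\big)\,dx .
$$
On $\{N(x)=n\}\cap E_n$, the tree $\cT_x$ has an old mutation. Let $(i,y)$ be the first one, ordering by increasing $i$ and then by decreasing $y$. The event that $(i,y)$ is this mutation depends only on the exterior of $\cT_{i,y}$. On that event, so do $Z(x)$ and the number of leaves of $\cT_x$ outside $\cT_{i,y}$.

The number of leaves of $\cT_{i,y}$ is independent of the exterior, and is geometric with mean $W(y)\ge\eps n$. It takes any prescribed value with probability at most $1/(\eps n)$. Another use of the Mecke formula gives
$$
\EE\big(g(x,Z(x))^2;\,N(x)=n,\,E_n\big)\le\frac1{\eps n}\,\EE g(x,Z(x))^2 .
$$
Consequently
$$
\frac{\kappa_n}n\le\frac1\eps\int g^2\,\frac{W^2}{n^2}\,\indic{W\le Mn}\,d\nu,
$$
which tends to $0$ by dominated convergence.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:main}, part (iii)}

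If $H=\infty$ a.s., then $A_n(f)=nf(1)$ and there is nothing to prove. Otherwise take $g$ and $B$ from Lemma \ref{lem:dec}. If $f\in\ell^2(a)$, simply take $g=f$ and $B=0$. Summing over the families gives
\begin{equation}\label{eq:split}
A_n(f)=A_n^\circ(g)+g(L_n^*,Z_n^*)+\sum_{j<n}B(L_j).
\end{equation}
By \eqref{eq:young} and \eqref{eq:sob}, $\EE B(L_0)^2<\infty$. The measure $k\,\nu(dx,k)$ has first marginal $\theta e^{-\theta x}dx$. Hence $a(|f|)<\infty$ and $a(f)=\nu(g)+\EE B(L_0)$.

We now bound the variance of $\sum_{j<n}\tilde B(L_j)$ for any $\tilde B$ satisfying \eqref{eq:sob}. Condition on the tree, and suppose that $C_{i,j}=y<\infty$. The two lineages mutate independently up to depth $y$. The first mutation beyond $y$ is common to both, and has age $y+\eta$, where $\eta$ is exponential with parameter $\theta$. Given $\eta$, the variables $\tilde B(L_i)$ and $\tilde B(L_j)$ are independent, and each has mean $e^{-\theta y}\tilde B(y+\eta)$ plus a constant. Their covariance given the tree is therefore
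$$
e^{-2\theta y}\,\Var\,\tilde B(y+\eta)\le\frac4\theta\,e^{-\theta y}\int_y^\infty e^{-\theta x}\tilde B'(x)^2\,dx,
$$
by \eqref{eq:young}. It is zero if $y=\infty$. The conditional means do not depend on the tree, so summing over pairs and using \eqref{eq:renewal} gives
\begin{equation}\label{eq:varB}
\Var\sum_{j<n}\tilde B(L_j)\le\frac{8n}\theta\int_0^\infty e^{-\theta x}W_\theta(x)\tilde B'(x)^2\,dx .
\end{equation}

Put $B_m(x):=B(\min(x,m))$ and $h_m(x,k):=(B_m(x)-B(m))k$. The function $h_m$ lies in $L^2(\nu)$ and vanishes for $x\ge m$. On $\{Y_n>m\}$, whose probability tends to $1$, we have $\sum_{j<n}B_m(L_j)=nB(m)+A_n^\circ(h_m)$. So on this event \eqref{eq:split} becomes
\begin{multline*}
A_n(f)-na(f)=\big(A_n^\circ(g+h_m)-n\nu(g+h_m)\big)+g(L_n^*,Z_n^*)\\
+\sum_{j<n}\big((B-B_m)(L_j)-\EE(B-B_m)(L_j)\big).
\end{multline*}
Divide by $\sqrt n$. The first term converges to $\sigma(g+h_m)\cN$ by Theorem \ref{thm:clt}. The second tends to $0$ by Lemma \ref{lem:root}. By \eqref{eq:varB}, the third has variance at most $(8/\theta)\int_m^\infty e^{-\theta x}W_\theta B'^2$, which tends to $0$ as $m\to\infty$, uniformly in $n$.

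The laws of $\sigma(g+h_m)\cN$ thus form a Cauchy sequence for the Prokhorov metric. So $\sigma(g+h_m)$ has a finite limit $\sigma$, and the conclusion follows from \cite[Theorem 3.2]{Bil}. When $B=0$, we have $\sigma=\sigma(f)$.\hfill$\Box$

\subsection{Consequences}

We first show that Theorem \ref{thm:clt} is optimal for every branch length distribution.

\begin{cor}\label{cor:solid}
Let $H$ be arbitrary and let $w(k)\ge0$. The statistic $A_n^\circ(f)$ satisfies a central limit theorem at scale $\sqrt n$ for every $f$ with $|f|\le w$ if and only if $w\in\ell^2(a)$.
\end{cor}

\paragraph{Proof.}
Sufficiency is Theorem \ref{thm:clt}. If $w\notin\ell^2(a)$, then its restriction $f$ to some residue class modulo $3$ is not in $\ell^2(a)$ either. For $k\ge3$, at least $\lfloor k/3\rfloor\ge k/5$ of the numbers $z_j:=f(j)+f(k+1-j)$, $1\le j\le k$, vanish. By Cauchy--Schwarz,
$$
\Delta_k(f)=\sum_jz_j^2-\frac1k\Big(\sum_jz_j\Big)^2\ge\frac15\sum_jz_j^2\ge\frac15\sum_{j\le k}f(j)^2 .
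$$
Hence $V(f)\ge\frac15\sum_{j\ge3}f(j)^2a_j=\infty$, and Theorem \ref{thm:main}(i) applies.\hfill$\Box$

\begin{cor}\label{cor:split}
Consider a splitting tree with Malthusian parameter $\alpha\ge0$.
\begin{enumerate}
\item If $\alpha<2\theta$, then $A_n(f)$ satisfies the central limit theorem if and only if $f\in\ell^2(a)$.
\item If $\alpha>2\theta$, it does so if and only if $f(k)-ck$ belongs to $\ell^2(a)$ for some constant $c$.
\item If $\alpha=2\theta$, it does so for $f(k)=k(\ln k)^{1/4}$, although $f(k)-ck$ belongs to $\ell^2(a)$ for no $c$.
\end{enumerate}
\end{cor}

\paragraph{Proof.}
Write $\asymp$ for equality up to bounded factors. If $\alpha<\theta$, then $W_\theta$ is bounded by $\theta/\psi(\theta)$. If $\alpha=\theta$, then $W_\theta(x)\asymp1+x$. If $\alpha>\theta$, then $W_\theta(x)\asymp e^{(\alpha-\theta)x}$.

Linear functions do not change $V$, and $\Delta_k(f)\le4\sum_{j\le k}f(j)^2$. So $V(f)\le4\sum_k(f(k)-ck)^2a_k$ for all $c$, which proves sufficiency in 1 and 2.

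Conversely, suppose that $V(f)<\infty$ and take $g,B$ from Lemma \ref{lem:dec}. Put $\omega(x):=e^{-\theta x}W_\theta(x)$. Since $\EE G_x^2\le2W_\theta(x)^2$, it is enough to show that $\int\omega\,(B-c)^2<\infty$, with $c=0$ in case 1.

If $\alpha<2\theta$, then $\omega$ satisfies the hypothesis of \eqref{eq:young}, which gives the claim. If $\alpha>2\theta$, then $\omega(x)\asymp e^{\delta x}$ with $\delta=\alpha-2\theta>0$. In this case \eqref{eq:sob} implies that $B$ has a finite limit $c$, and
$$
e^{\delta x/2}|B(x)-c|\le\int_x^\infty e^{-\delta(y-x)/2}\,e^{\delta y/2}|B'(y)|\,dy .
$$
The claim follows from Young's inequality.

If $\alpha=2\theta$, then $W_\theta(x)\asymp e^{\theta x}$. The substitution $z=e^{-\theta x}$ gives $a_k\asymp k^{-3}$ and $a_k-a_{k+1}\asymp k^{-4}$. For $f(k)=k(\ln k)^{1/4}$ and $1\le j\le k$, we have
$$
0\le j\big((\ln(k+1))^{1/4}-(\ln j)^{1/4}\big)\le\frac{j\ln((k+1)/j)}{(\ln(k+1))^{3/4}}\le\frac{k+1}{(\ln(k+1))^{3/4}} .
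$$
Taking $c=f(k+1)$ in \eqref{eq:V} gives $\Delta_k(f)=O(k^3(\ln k)^{-3/2})$, so $V(f)<\infty$. On the other hand, $\sum_k(f(k)-ck)^2k^{-3}=\infty$ for every $c$.\hfill$\Box$

\begin{rem}
For $W(x)=1+x$, one has $\alpha=0$ and $a_k=\theta k^{-1}(1+\theta)^{-k}$ \cite{L09}. This gives the first example of the Introduction. For $f(k)=k(k-1)$, one has $\Delta_k(f)\asymp k^5$ for $k\ge3$. So $V(f)$ is finite if and only if $\sum_kk^4a_k<\infty$, that is, if and only if $\int e^{-\theta x}W_\theta(x)^3dx<\infty$. For a splitting tree this means $\theta>3\alpha/4$, which is the second example.
\end{rem}

\end{document}
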